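\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\nn}{\texttt{N}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\title{Rational points on weighted Fano threefold hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that rational points are potentially dense on a general member
of 55 of the 95 families of weighted Fano 3-fold hypersurfaces of index
one. This was known for 31 families. In three further families, the
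members with potentially dense rational points are dense in the space of
all complex members.
\end{abstract}

\maketitle

\section{Introduction.}
\label{section:introduction}

Let $S$ be a double cover of $\PP^2$ branched along a sextic curve and
defined over a number field $k$. A general line lifts to a curve of genus
two on $S$, which has only finitely many rational points. If the sextic
has a $k$-rational node, then the lines through the node lift to a pencil
of curves of genus one. The exceptional curve over the node is a rational
bisection of this pencil, and the group law can spread its points over the
surface (see \cite{BT99} and \cite{BT00}).

A smooth $k$-rational point of the sextic gives much less, namely a single
curve of genus one, lying over the tangent line. However, if $S$ has an
elliptic fibration for some other reason, then this one curve may replace
the rational bisection.

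Rational points on a variety $Y$ over a field $k$ are \emph{potentially
dense} if $Y(k')$ is Zariski dense for some finite extension $k'$ of $k$.
Every Fano variety is expected to have this property. Among smooth Fano
3-folds, only sextic double solids remain in question (see \cite{BT99} and
\cite{HT00}). They form one of the 95 families of quasismooth
hypersurfaces
$$
X\subset\PP(1,a_2,a_3,a_4,a_5),\qquad a_2\leqslant a_3\leqslant a_4\leqslant a_5,
$$
of degree $d=a_2+a_3+a_4+a_5$ with terminal singularities (see \cite{IF00}
and \cite{JK01}). We write $\nn$ for the number of the family, as in
\cite{CP06}. A general member of each family is birationally rigid by
\cite{CPR}, and for none of the families is it known to be unirational.

I.\,Cheltsov and J.\,Park began the arithmetic study of these families. By
Proposition~1.4 in \cite{CP06}, which includes the quartics treated in
\cite{HT00}, rational points are potentially dense on a general $X$ over a
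number field for the thirty values
\begin{multline}
\label{equation:old}
\nn=1, 2, 4, 5, 6, 7, 9, 11, 12, 13, 15, 17, 19, 20, 23,\\
25, 27, 30, 31, 33, 36, 38, 40, 41, 42, 44, 58, 61, 68, 76.
\end{multline}
Recently, I.\,Cheltsov and Yu.\,Tschinkel added the general member of the
family $\nn=87$. They also showed that 93 of the families, including that
of sextic double solids, contain \emph{some} members with potentially dense
rational points (see \cite{CT26}). We prove the following result:

\begin{theorem}
\label{theorem:main}
Suppose that $\nn$ is one of the $24$ numbers
\begin{multline*}
16, 18, 22, 26, 28, 32, 37, 39, 43, 45, 49, 51,\\
52, 57, 59, 64, 65, 66, 69, 73, 78, 79, 81, 86.
\end{multline*}
Let $X$ be a general member of the family defined over a field $k$ of
characteristic zero. If $\nn\ne 16, 26$, then $X(k)$ is Zariski dense. If
$\nn=16$ or $26$, then $X(k')$ is Zariski dense for an extension $k'$ of
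$k$ of degree at most $3$ or $2$, respectively.
\end{theorem}

Here \emph{general} means that the equation of $X$ lies in a nonempty
Zariski open set that is defined over $\QQ$ and depends only on $\nn$.
Together with \cite{CP06} and \cite{CT26}, the theorem gives

\begin{corollary}
\label{corollary:55}
For $55$ of the $95$ families, rational points are potentially dense on a
general member defined over a number field.
\end{corollary}

In 21 of the new cases, $X$ is birational to an elliptic fibration with a
rational multisection of degree two or three. We then apply the method of
F.\,Bogomolov and Yu.\,Tschinkel, as is done in \cite{CP06} for $\nn=11$,
$19$ and as is outlined in \cite{CT26} for suitable members of other
families.

The cases $\nn=16$, $65$, $79$ are of a different kind. Here the projection
to $\PP(1,a_2,a_3)$ is the only elliptic structure on $X$ (see
\cite{Ch07}). It has one section and no others, and it has no evident
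rational multisection of higher degree. None of the elliptic families in
\eqref{equation:old} is of this type. We work instead on the generic fiber
of a pencil of $K3$ surfaces on $X$, after a base change by a rational
curve. The use of such a base change is borrowed from \cite{CT26}. For
$\nn=65$ it reveals a second elliptic pencil. For $\nn=16$ and $79$ it
presents the generic fiber as a double plane with a smooth rational point on
the branch curve. The tangent lines at this point sweep out an elliptic
surface with dense rational points, which we use as a bisection.

The same elliptic surface can be constructed for $\nn=21$, $50$, $70$, but
there it comes with no section. Hodge theory provides a section for a dense
set of members.

\begin{theorem}
\label{theorem:dense}
Suppose that $\nn=21$, $50$, or $70$. Then the members of the family that
are defined over number fields and have potentially dense rational points
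are dense, in the Euclidean topology, in the space of all complex members.
\end{theorem}

These results fall short of potential density for all 95 families. The
question for a general member remains open in 40 of them. In particular, we
prove nothing new about sextic double solids.

In Section~\ref{section:elliptic-fibrations}, we collect criteria for
density and settle twenty cases of Theorem~\ref{theorem:main}. The cases
$\nn=16$, $26$, $65$, $79$ are treated in Section~\ref{section:K3}.
Theorem~\ref{theorem:dense} is proved in Section~\ref{section:NL}. The
weights of all these families are listed in the Appendix.

\section{Elliptic fibrations.}
\label{section:elliptic-fibrations}

Throughout, $k$ is a field of characteristic zero. We work in the affine
chart where the first coordinate equals $1$, and we denote the other
coordinates by $y$, $z$, $t$, $w$. Their weights are $a_2$, $a_3$, $a_4$,
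$a_5$. Thus $X$ is birational to the affine hypersurface
$$
F(y,z,t,w)=0,
$$
where $F$ belongs to the vector space $V$ of polynomials of weighted degree
at most $d$. The coefficient in $F$ of a monomial of weight $r$ in some of
the variables is a polynomial of weighted degree at most $d-r$ in the
others.

\begin{remark}
\label{remark:general}
Several times we have to show that a general $F$ satisfies a condition of
the following form: there are finitely many elements of $\bar{k}$ that,
together with the coefficients of $F$, satisfy given polynomial equations
and inequations over $\QQ$. By Chevalley's theorem, such a condition defines
a constructible subset of $V$ over $\QQ$, so it is enough to show that this
subset is dense. For this purpose we start with any $F$ in a dense open set.
We then find a linear subspace of $V$ such that $F+q$ satisfies the
condition for a dense set of $q$ in the subspace.
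\end{remark}

By a \emph{genus one family} we mean a smooth projective morphism whose
geometric fibers are connected curves of genus one. The next two lemmas are
standard. The second is the argument behind the saliently ramified
multisections of \cite{BT99}.

\begin{lemma}
\label{lemma:propagation}
Let $M$ be a geometrically integral variety with $M(k)$ Zariski dense, and
let $\mathcal{C}\to M$ be a genus one family. If the generic fiber has a
rational point and a divisor class of degree zero and infinite order, both
defined over $k(M)$, then $\mathcal{C}(k)$ is Zariski dense.
\end{lemma}

\begin{proof}
The generic fiber has infinitely many $k(M)$-points. Each of them gives a
subvariety of $\mathcal{C}$ that is $k$-birational to $M$, and hence lies in
the closure of $\mathcal{C}(k)$. This closure therefore contains the whole
generic fiber.
\end{proof}

\begin{lemma}
\label{lemma:collision}
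Let $P$ and $Q$ be distinct sections of a genus one family over an integral
$\bar{k}$-variety $M$. If they meet, then $P-Q$ has infinite order on the
generic fiber.
\end{lemma}

\begin{proof}
Take $Q$ as the zero section. If $nP=0$ on the generic fiber, then $P$ is a
section of the kernel of multiplication by $n$, which is finite and \'etale
over $M$. The locus where $P=Q$ is then open and closed in $M$. It is neither
empty nor all of $M$, which is a contradiction.
\end{proof}

Let $\Gamma$ be a nonempty open subset of $\Aff^1_k$. Put
$Z=\Gamma\times\Aff^1$, and let $v$ be the coordinate on the second factor.
We call a function on $Z$ \emph{admissible} if it has the form $pv+q$, where
$p,q\in k[\Gamma]$ and $p$ is invertible.

\begin{proposition}
\label{proposition:quartic}
Let $D\in k[Z][T]$ be a polynomial of degree $4$ in $T$ whose leading
coefficient $d_4$ is admissible. Suppose that at some point
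$b\in Z(\bar{k})$ it becomes a squarefree polynomial of degree $3$. Then
$k$-points are Zariski dense on the $3$-fold $W^2=D$.
\end{proposition}

\begin{proof}
The surface $u^2=d_4$ in $Z\times\Aff^1$ is isomorphic to
$\Gamma\times\Aff^1$, because its equation can be solved for $v$. Let $M$ be
its open subset where $D$, regarded as a binary quartic form, has four
distinct roots. Over $M$, the closures of the curves $W^2=D$ in
$\PP(1,1,2)$ form a genus one family. This family has two distinct sections
at infinity, given by $W/T^2=\pm u$. They meet over the point $(b,0)$ of $M$.
By Lemmas~\ref{lemma:collision} and~\ref{lemma:propagation}, $k$-points are
dense on the total space, which dominates our $3$-fold.
\end{proof}

\begin{proposition}
\label{proposition:cubic}
Let $G\in k[Z][S,T]$ be a polynomial of degree $3$ in $S$, $T$ with the cubic
part
$$
G_3=g_3T^3+g_2T^2S+g_1TS^2+g_0S^3,
$$
where $g_3\in k^*$, $g_1,g_2\in k[\Gamma]$, and $g_0$ is admissible. Suppose
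that at some point $b\in Z(\bar{k})$ the projective cubic curve defined by
$G$ is smooth and $G_3$ has a multiple factor. Then $k$-points are Zariski
dense on the $3$-fold $G=0$.
\end{proposition}

\begin{proof}
The surface $G_3(1,u)=0$ in $Z\times\Aff^1$ is isomorphic to
$\Gamma\times\Aff^1$. In particular, the three points at infinity $P_1$,
$P_2$, $P_3$ of the generic cubic are distinct and conjugate over
$\bar{k}(Z)$.

Let $H$ be the class of a line section. If $3P_1-H$ is a torsion class, then
so are its conjugates, and hence so are all the classes $P_i-P_j$. Consider
the normalization of $Z_{\bar{k}}$ in the splitting field of $G_3(1,u)$. Over
its open subset where the cubic is smooth, the points $P_i$ are sections of a
genus one family. Two of them meet over a point lying above $b$. This
contradicts Lemma~\ref{lemma:collision}.

Thus $3P_1-H$ has infinite order, and we can apply
Lemma~\ref{lemma:propagation} over an open subset of the surface
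$G_3(1,u)=0$.
\end{proof}

\begin{remark}
\label{remark:cubic}
Over every point of $\Gamma(\bar{k})$ there is a point $b$ at which $G_3$ has
a multiple factor. Indeed, we can choose $v$ so that $-g_0$ is a critical
value of $g_3u^3+g_2u^2+g_1u$. Fix such a point, and let
$q\in\bar{k}[S,T]$ be a general polynomial of degree at most $2$. Then the
cubic defined by $G+q$ at $b$ is smooth. In the affine part this follows from
Bertini's theorem. At infinity it holds because the quadratic part of $G+q$
does not vanish at the zeros of $G_3$.
\end{remark}

\begin{lemma}
\label{lemma:quartic-families}
Theorem~\ref{theorem:main} holds for $\nn=18$, $22$, $32$, $37$, $43$, $45$,
$52$, $57$, $64$, $69$, $73$, $78$, $81$, $86$.
\end{lemma}

\begin{proof}
In these cases, the monomials $w^2t$, $wt^3$, $t^5$ have weights greater
than $d$. Hence $F=Aw^2+Bw+C$, where $A\in k[y,z]$ and the polynomials
$B,C\in k[y,z,t]$ have degrees $2$ and $4$ in $t$. Let $B_2$ and $C_4$ be
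their leading coefficients. We have $0\leqslant d-a_5-2a_4<a_2$, so $B_2$ is
a nonzero constant.

For $\nn=18$, $32$, $43$, $45$, $69$, we have
$$
d=4a_4,\qquad a_2\leqslant d-2a_5<2a_2.
$$
In the other nine cases, we have
$$
d=2a_5,\qquad a_2\leqslant d-4a_4<2a_2.
$$
Therefore, one of $A$ and $C_4$ is a nonzero constant, and the other is a
polynomial of degree one in $y$, $z$ that involves $y$.

The $3$-fold $X$ is birational to $W^2=D$, where $D=B^2-4AC$. Let $\Gamma$ be
the $z$-line, and put $v=y$ and $T=t$. Then $d_4=B_2^2-4AC_4$ is admissible.
Choose a zero $b$ of $d_4$. We have $A(b)\ne 0$ because $B_2\ne 0$. If we add
to $F$ a general polynomial $q(t)$ of degree $3$, then $D$ changes by $-4Aq$,
so it becomes a squarefree cubic at $b$. By Remark~\ref{remark:general},
Proposition~\ref{proposition:quartic} applies to a general $F$.
\end{proof}

\begin{lemma}
\label{lemma:51}
Theorem~\ref{theorem:main} holds for $\nn=51$.
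\end{lemma}

\begin{proof}
The weights of $y,z,t,w$ are $1,4,6,11$, and $d=22$. Completing the square,
we obtain the equation
$$
W^2=z^4\big(ct+f(y)z\big)+R(y,z,t),
$$
where $c\in k^*$ and $R$ has degree at most $4$ in $z$, $t$. Put
$t=v-f(y)z/c$. The right hand side becomes a quartic polynomial in $z$ whose
leading coefficient is the sum of $cv$ and a polynomial in $y$. Fix a zero of
this coefficient. After we add to $F$ a general cubic polynomial in $z$, the
quartic becomes a squarefree cubic at this zero. Hence
Proposition~\ref{proposition:quartic} applies to a general $F$, with $\Gamma$
the $y$-line and $T=z$.
\end{proof}

\begin{lemma}
\label{lemma:cubic-families}
Theorem~\ref{theorem:main} holds for $\nn=28$, $39$, $49$, $59$, $66$.
\end{lemma}

\begin{proof}
In these cases, we have
$$
d=3a_5<4a_4,\qquad d-a_5-2a_4<a_2\leqslant d-3a_4<2a_2.
$$
Thus $F$ has degree $3$ in $t$, $w$. The coefficients of $w^3$, $w^2t$,
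$wt^2$ are nonzero constants, and the coefficient of $t^3$ is a polynomial of
degree one in $y$, $z$ that involves $y$. Let $\Gamma$ be the $z$-line, and
put $v=y$, $S=t$, $T=w$. The space $V$ contains all polynomials of degree at
most $2$ in $t$, $w$. By Remarks~\ref{remark:general}
and~\ref{remark:cubic}, Proposition~\ref{proposition:cubic} applies to a
general $F$.
\end{proof}

\section{Fibrations into $K3$ surfaces.}
\label{section:K3}

In this section, we complete the proof of Theorem~\ref{theorem:main}.

For $\nn=16$, $26$, $65$, $79$, the generic fiber of the projection of
$\{F=0\}$ to the $(y,z)$-plane is an elliptic curve with one point removed.
Its Mordell--Weil group is trivial, because $\mathrm{Cl}(X)$ is generated by
the divisor at infinity. So we have to look for other curves of genus one. We
find them on the surfaces $y=\mathrm{const}$, which are birational to $K3$
surfaces (see Section~3 in \cite{CP06}). The proofs below use only their
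equations.

\begin{lemma}
\label{lemma:26-65}
Theorem~\ref{theorem:main} holds for $\nn=26$ and $65$.
\end{lemma}

\begin{proof}
For $\nn=26$ the weights of $y,z,t,w$ are $1,3,5,6$, and $d=15$. For $\nn=65$
they are $2,5,9,11$, and $d=27$. In both cases, the monomials in $z,t,w$ that
occur in $F$ are the divisors of
$$
w^2z,\quad wz^3,\quad z^5,\quad wtz,\quad tz^3,\quad t^2z,\quad t^3.
$$
Let $c_2$, $c_1$, $c_0$ be the coefficients of the first three. Then $c_2$,
$c_1$ and the coefficient of $t^3$ are nonzero constants. The coefficient
$c_0$ is a constant for $\nn=26$ and a polynomial of degree one in $y$ for
$\nn=65$.

Consider the curve in the $(y,\alpha)$-plane given by
$$
c_2\alpha^2+c_1\alpha+c_0=0,\qquad \rho:=2c_2\alpha+c_1\ne 0.
$$
For $\nn=65$ it is isomorphic to an open subset $\Gamma$ of the
$\alpha$-line. For $\nn=26$ it consists of two copies of the $y$-line. In
this case we let $\Gamma$ be one of them and replace $k$ by $k(\alpha)$. In
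both cases, the function $y$ is not constant on $\Gamma$.

Over the ring $k[\Gamma]$, we substitute $w=\alpha z^2+\ell$ into $F$. The
list of monomials shows that
$$
F=f_1z^4+f_2z^3t+R_3+\big(\rho z^3+R_2\big)\ell+R_1\ell^2,
$$
where $f_1,f_2\in k[\Gamma]$ and $R_i$ has degree at most $i$ in $z$, $t$.
Moreover, $R_2$ does not contain $t^2$, and $R_1$ does not contain $t$. Now
put
$$
\ell=v-\frac{f_1z+f_2t}{\rho}.
$$
The terms of degree $4$ cancel, and $F$ becomes a polynomial $G$ of degree
$3$ in $z$, $t$. Its cubic part is the sum of $\rho vz^3$ and a form that
does not depend on $v$. The coefficient of $t^3$ is the same as in $F$. Thus
$G_3$ has the shape required in Proposition~\ref{proposition:cubic}, with
$S=z$ and $T=t$.

The space $V$ contains all polynomials $q$ of degree at most $2$ in $z$, $t$.
Replacing $F$ by $F+q$ does not change $\Gamma$, $f_1$, $f_2$, and it
replaces $G$ by $G+q$. By Remarks~\ref{remark:general}
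and~\ref{remark:cubic}, Proposition~\ref{proposition:cubic} applies to a
general $F$, with a suitable choice of $\alpha$ when $\nn=26$. The $3$-fold
$G=0$ is isomorphic to the base change of $\{F=0\}$ by the map
$y\colon\Gamma\to\Aff^1$, so it dominates $X$.
\end{proof}

For the last two families we use a single surface instead of a second
fibration.

\begin{proposition}
\label{proposition:bisection}
Let $D\in k[y,z,t]$ have degree $3$ in $t$. Let $M$ be a geometrically
integral surface with $M(k)$ Zariski dense, and let $y,z,\varphi,\omega$ be
regular functions on $M$ such that
$$
\omega^2=D(y,z,\varphi),\qquad \omega\ne 0,
$$
and the map $(y,z)\colon M\to\Aff^2$ is dominant. Suppose that $\omega$
vanishes at a point of $M(\bar{k})$ where $D$ is a squarefree cubic
polynomial in $t$. Then $k$-points are Zariski dense on the $3$-fold
$W^2=D$.
\end{proposition}

\begin{proof}
Over the open subset of $M$ where $D$ is a squarefree cubic in $t$, the
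projective cubic curves $W^2=D$ form a genus one family. Its total space
dominates our $3$-fold. The sections $(t,W)=(\varphi,\pm\omega)$ are distinct
and meet, so Lemmas~\ref{lemma:collision} and~\ref{lemma:propagation} apply.
\end{proof}

We call the number $i+2j$ the \emph{height} of the monomial $z^it^j$. The
height of a polynomial in $z$, $t$ is the largest height of its monomials.

\begin{lemma}
\label{lemma:tangent}
Let $R$ be a ring and let $D\in R[z,t]$ have height at most $7$. Write its
part of height $7$ as $z^7c(t/z^2)$. Suppose that $\alpha\in R$ is a root of
$c$ and that $\rho=c'(\alpha)$ is invertible. Then there are unique
$\beta,\gamma\in R$ such that
$$
\deg_z D\big(z,\alpha z^2+\beta z+\gamma\big)\leqslant 4.
$$
They do not change if a polynomial of height at most $4$ is added to $D$.
\end{lemma}

\begin{proof}
The polynomial $D_1=D(z,t+\alpha z^2)$ has height at most $7$. It does not
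contain $z^7$, and it contains $z^5t$ with the coefficient $\rho$. Its only
possible monomials of degree at least $6$ are $z^6$ and $z^5t$. Hence
$D_1(z,\beta z+\gamma)$ has degree at most $6$. The coefficient of $z^6$ in
it is $\rho\beta$ plus a term independent of $\beta$ and $\gamma$. The
coefficient of $z^5$ is $\rho\gamma$ plus a term independent of $\gamma$.
This determines $\beta$ and then $\gamma$. A polynomial of height at most $4$
contributes only terms of degree at most $4$.
\end{proof}

In geometric terms, $D_1=0$ is a plane sextic with a smooth rational point at
infinity, and $t=\beta z+\gamma$ is the tangent line at this point.

\begin{lemma}
\label{lemma:16-79}
Theorem~\ref{theorem:main} holds for $\nn=16$ and $79$.
\end{lemma}

\begin{proof}
For $\nn=16$ the weights of $y,z,t,w$ are $1,2,4,5$, and $d=12$. For $\nn=79$
they are $3,5,11,14$, and $d=33$. In both cases, the coefficient of $w^2$ has
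weight $a_3$, and we may take it as the coordinate $z$. Thus it is enough to
consider a general element of $V$ of the form
$$
F=zw^2+Bw+C,\qquad B,C\in k[y,z,t].
$$
We use Remark~\ref{remark:general} in the affine space of such polynomials.
The weights show that $B$ has height $3$ and $C$ has height $6$.

The $3$-fold $X$ is birational to $W^2=D$, where $D=B^2-4zC$. The polynomial
$D$ has height $7$, and its part of height $7$ is $z^7c(t/z^2)$, where
$$
c(\alpha)=c_3\alpha^3+c_2\alpha^2+c_1\alpha+c_0.
$$
Up to the factor $-4$, the $c_j$ are the coefficients of $t^jz^{6-2j}$ in
$C$. Hence $c_1$, $c_2$, $c_3$ are general constants. The coefficient $c_0$
is a general constant for $\nn=16$ and a polynomial of degree one in $y$ for
$\nn=79$. Note that $D$ is a cubic in $t$ with the leading coefficient
$c_3z$.

Consider the curve $c(\alpha)=0$, $c'(\alpha)\ne 0$ in the
$(y,\alpha)$-plane. For $\nn=79$ it is isomorphic to an open subset $\Gamma$
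of the $\alpha$-line. For $\nn=16$ it consists of three copies of the
$y$-line. In this case we let $\Gamma$ be one of them and replace $k$ by
$k(\alpha)$. Lemma~\ref{lemma:tangent} gives a polynomial
$\varphi=\alpha z^2+\beta z+\gamma$ over $k[\Gamma]$ such that
$$
\Delta(z)=D\big(y,z,\varphi(z)\big)
$$
has degree at most $4$. Its constant term is a square:
$$
\Delta(0)=h^2,\qquad h=B(y,0,\gamma)\in k[\Gamma].
$$

We claim that for a general $F$, with a suitable choice of $\alpha$ when
$\nn=16$, there are $g\in\Gamma(\bar{k})$ and $z_0\in\bar{k}$ with the
following properties, where the subscript $g$ denotes the value at $g$:
\begin{enumerate}
\item the function $h$ has a simple zero at $g$;
\item the polynomial $\Delta_g$ is squarefree of degree $4$;
\item $\Delta_g(z_0)=0$, and $D(y_g,z_0,t)$ is a squarefree cubic in $t$.
\end{enumerate}
This condition is of the form considered in Remark~\ref{remark:general}. We
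achieve it in two steps.

First, we add $(\lambda+\mu y)w$ to $F$. This changes $D$ by a polynomial of
height at most $3$, so $\Gamma$ and $\varphi$ do not change. The function $h$
is replaced by $h+\lambda+\mu y$. Since $y$ is not constant on $\Gamma$, the
latter function has a simple zero $g$ for general $\lambda$ and $\mu$. Thus
(1) holds, and $\Delta_g$ is divisible by $z$.

Next, we add to $F$ a general polynomial $q\in\bar{k}[z,t]$ of height at most
$3$. This changes $D$ by $-4zq$, which has height at most $4$, so $\Gamma$,
$\varphi$, $h$ do not change. We can write
$$
q=r_0(z)+\big(t-\varphi_g(z)\big)r_1(z),
$$
where $r_0$ and $r_1$ are general polynomials of degrees $3$ and $1$. Then
$\Delta_g$ is replaced by $\Delta_g-4zr_0$, which is the product of $z$ and a
general cubic. This gives (2). Let $z_0$ be a nonzero root of the new
$\Delta_g$. For the new $D$, we have
$$
D(y_g,z_0,t)=\big(t-\varphi_g(z_0)\big)\big(Q(t)-4z_0r_1(z_0)\big),
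$$
where $Q$ is a polynomial of degree exactly $2$, and both $Q$ and $z_0$ are
independent of $r_1$. This cubic is squarefree for a general $r_1$, which
gives (3) and proves the claim.

Let $M\subset\Gamma\times\Aff^2$ be the surface $\omega^2=\Delta(z)$. By (2),
it is geometrically integral, and its fibers over a neighborhood of $g$ can
be completed to a genus one family. By (1), the two sections
$(z,\omega)=(0,\pm h)$ are distinct and meet over $g$. Therefore, $M(k)$ is
Zariski dense by Lemmas~\ref{lemma:collision} and~\ref{lemma:propagation}. By
(3), we can apply Proposition~\ref{proposition:bisection} to $M$ and its
point $(g,z_0,0)$.
\end{proof}

Lemmas~\ref{lemma:quartic-families}, \ref{lemma:51},
\ref{lemma:cubic-families}, \ref{lemma:26-65}, and~\ref{lemma:16-79} cover
all the cases of Theorem~\ref{theorem:main}.

\section{Noether--Lefschetz loci.}
\label{section:NL}

In this section, we prove Theorem~\ref{theorem:dense}. We use M.\,Green's
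argument for the density of Noether--Lefschetz loci (see \cite{CHM88} and
Section~5.3.4 in \cite{Vo03}; for elliptic surfaces with a section, see
\cite{Cox90}). As in \cite{HPT18}, we apply it to classes of odd degree on a
fiber.

\begin{proposition}
\label{proposition:NL}
Let $m$ and $n$ be positive integers with $m>2n$. Let $U$ be the vector space
of polynomials
$$
\Delta=\sum_{i=0}^4\delta_i(y)z^i,\qquad \deg\delta_i\leqslant 2m-in.
$$
Then the set of $\Delta\in U(\bar{\QQ})$ such that the surface
$\omega^2=\Delta$ is geometrically integral and has potentially dense
rational points is dense in $U(\CC)$ in the Euclidean topology.
\end{proposition}

\begin{proof}
Let $\sigma$ be the negative section of the Hirzebruch surface $\FF_n$ and
let $f$ be a fiber. The divisor $L=2\sigma+mf$ is very ample, and
$U=H^0(\FF_n,2L)$. Let $U^\circ\subset U$ be the open set of those $\Delta$
that define smooth curves. These curves are irreducible because they are
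ample.

For $\Delta\in U^\circ(\CC)$, let $M_\Delta$ be the double cover of $\FF_n$
given by $\omega^2=\Delta$. It is fibred over $\PP^1$ into curves of genus
one. Let $E$ be a fiber, and put $\chi=m-n$. Since
$K_{\FF_n}+L\sim(\chi-2)f$, we have
$$
K_{M_\Delta}\sim(\chi-2)E,\qquad h^1(\OO_{M_\Delta})=0,\qquad
h^2(\OO_{M_\Delta})=\chi-1.
$$
By adjunction, every section has self-intersection $-\chi$.

\emph{Step 1. The infinitesimal condition.}
Fix a squarefree polynomial $h(y)$ of degree $m$, and take $\Delta$ with
$\delta_0=h^2$ and with general $\delta_1,\ldots,\delta_4$. The curve
$\Delta=0$ is smooth away from the section $z=0$ by Bertini's theorem. It is
smooth along this section because $\delta_1$ does not vanish at the roots of
$h$. The surface $M=M_\Delta$ has a section $P$ given by $z=0$, $\omega=h$.

We have $h^0(\OO_M(P))=1$ because $P^2<0$, and $h^2(\OO_M(P))=0$ because
$(K_M-P)\cdot E<0$. The Euler characteristic of $\OO_M(P)$ is $1$ by the
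Riemann--Roch formula. Hence $H^1(\OO_M(P))=0$.

For $\lambda\in H^{1,1}(M)$, let $\theta_\lambda\colon U\to H^2(\OO_M)$ be
the Kodaira--Spencer map followed by the cup product with $\lambda$. We claim
that $\theta_{[P]}$ is surjective. Let $\xi=\sum\xi_i(y)z^i$ be in its
kernel. Then $\OO_M(P)$ extends to the first order deformation
$\omega^2=\Delta+\epsilon\xi$ (see Section~3.3 in \cite{Se06}). Its nonzero
global section extends too, because $H^1(\OO_M(P))=0$. Thus $P$ extends to a
section of the deformed fibration, which has the form
$$
z=\epsilon p(y),\qquad \omega=h+\epsilon r(y),\qquad
\deg p\leqslant n,\quad \deg r\leqslant m.
$$
It follows that $\xi_0=2hr-\delta_1p$. Such polynomials form a subspace of
dimension at most $m+n+2$ in the space of all $\xi_0$, whose dimension is
$2m+1$. Therefore, the kernel of $\theta_{[P]}$ has codimension at least
$m-n-1=h^2(\OO_M)$, which proves the claim.

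\emph{Step 2. The surfaces with a section are dense.}
The points of $U^\circ(\CC)$ at which no $\theta_\lambda$ is surjective form
a closed analytic subset. It is nowhere dense by Step~1, because
$U^\circ(\CC)$ is connected. Take $\Delta$ outside this subset and a small
ball $\Omega$ around it, and identify the groups $H^2(M_{\Delta'},\RR)$ for
all $\Delta'\in\Omega$.

The surjectivity of $\theta_\lambda$ at $\Delta$ is a Zariski open condition
on $\lambda$, so it holds for some real class $\lambda$ of type $(1,1)$. The
derivative at $\Delta$ of the $(0,2)$-component of $\lambda$, as a function
of $\Delta'$, is $\pm\theta_\lambda$ (see Section~5.3 in \cite{Vo03}). By the
implicit function theorem, every real class close enough to $\lambda$ is of
type $(1,1)$ at some point of $\Omega$.

There is an integral class of degree $1$ on $E$, obtained from $[P]$ by
parallel transport. Hence the rational multiples of the integral classes of
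odd degree on $E$ are dense in $H^2(M_\Delta,\RR)$. By the Lefschetz theorem
on $(1,1)$-classes, for some $\Delta'\in\Omega$ the surface $M_{\Delta'}$ has
a divisor of odd degree on $E$. It also has a divisor of degree $2$ on $E$.
So its generic fiber has a divisor of degree $1$, and hence a rational point.
Thus $M_{\Delta'}$ has a section.

\emph{Step 3. Rational points.}
The restriction of $U$ to any fiber of $\FF_n$ is the whole space of binary
quartic forms, in which the squares have codimension $2$. Therefore, there is
a nonempty Zariski open set $U'\subset U^\circ$, defined over $\QQ$, such
that all fibers of $M_\Delta\to\PP^1$ are integral for $\Delta\in U'$.

Let $P$ be a section of such a surface, and let $P'$ be its image under the
covering involution. Then $P'\ne P$, because the branch curve is irreducible
and is not a section. If $P-P'$ were a torsion class on the generic fiber,
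then it would be numerically proportional to $E$. This is impossible since
$$
(P-P')^2=-2\chi-2P\cdot P'<0.
$$
Consequently, if $\Delta$ and $P$ are defined over a number field $k$, then
$M_\Delta(k)$ is Zariski dense by Lemma~\ref{lemma:propagation}.

For every $e$, consider the set of $\Delta\in U'$ such that
$\omega^2=\Delta(y,z)$ has a solution in rational functions $z(y)$,
$\omega(y)$ of degrees at most $e$. This set is constructible over $\QQ$.
Hence its $\bar{\QQ}$-points are dense in its complex points in the Euclidean
topology, and for them a solution exists over $\bar{\QQ}$. A surface
$M_\Delta$ with $\Delta\in U'$ that has one section has infinitely many, so
its equation has such a solution for some $e$. By Step~2, the union of these
sets is dense in $U(\CC)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:dense}]
For $\nn=21$, $50$, $70$, we have $a_2=1$ and
$$
d=2a_5=a_4+5a_3,\qquad (a_3,a_4)=(2,4),\ (3,7),\ (4,10),
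$$
respectively. After completing the square, a general member is given by
$W^2=D(y,z,t)$, where $D$ has weighted degree $d$. The polynomial $D$ has
height $7$. For $\nn=21$, the polynomial $c$ in Lemma~\ref{lemma:tangent} is
a general cubic with constant coefficients. For $\nn=50$ and $70$, we have
$c(\alpha)=c_1\alpha+c_0(y)$, where $c_1$ is a nonzero constant and
$\deg c_0\leqslant d-7a_3$.

In all three cases, $c$ has a root $\alpha\in\CC[y]$ of degree at most
$a_4-2a_3$ such that $\rho=c'(\alpha)$ is a nonzero constant. The
substitution $t\mapsto t+\alpha z^2$ removes the monomial $z^7$ from $D$.
Using the term $\rho z^5t$ as in Lemma~\ref{lemma:tangent}, we then remove
$z^6$ by a substitution $t\mapsto t+\beta(y)z$ and $z^5$ by a substitution
$t\mapsto t+\gamma(y)$. Here
$$
\deg\beta\leqslant d-6a_3=a_4-a_3,\qquad \deg\gamma\leqslant d-5a_3=a_4,
$$
so all these substitutions are automorphisms of $\PP(1,a_2,a_3,a_4,a_5)$.

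Let $V_0$ be the space of polynomials $D(y,z,t)$ of weighted degree at most
$d$ such that $\Delta=D(y,z,0)$ has degree at most $4$ in $z$. We have shown
that a general member is obtained from a $3$-fold $W^2=D$ with $D\in V_0$ by
a change of coordinates. Such a change can be approximated by changes with
algebraic coefficients. So it is enough to prove the assertion for the
$3$-folds $W^2=D$ with $D\in V_0$.

For a general $D\in V_0$, there is a zero $(y_0,z_0)$ of $\Delta$ such that
$D(y_0,z_0,t)$ is a squarefree cubic. This follows from
Remark~\ref{remark:general}, because we may add to $D$ a general linear
combination of $t$, $t^2$, $t^3$.

The linear map $D\mapsto\Delta$ sends $V_0$ onto the space $U$ of
Proposition~\ref{proposition:NL} with $(m,n)=(7,2)$, $(11,3)$, $(15,4)$,
respectively. Hence $V_0(\CC)$ contains a dense set of polynomials $D$, each
defined over a number field $k$, such that a point $(y_0,z_0)$ as above
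exists and the surface $\omega^2=\Delta$ is geometrically integral with
Zariski dense $k$-points. We apply Proposition~\ref{proposition:bisection} to
this surface with $\varphi=0$, and conclude that $k$-points are Zariski dense
on the $3$-fold $W^2=D$.
\end{proof}

\section{Appendix.}

The table gives the degrees and the weights of the families treated in this
paper, together with the statement that covers each of them. The full list of
the 95 families can be found in \cite{IF00} and \cite{CP06}.

\begin{center}
\small
\renewcommand\arraystretch{1.2}
\begin{tabular}{|c|c|c|c||c|c|c|c|}
\hline
$\nn$ & $d$ & $a_2,a_3,a_4,a_5$ & See & $\nn$ & $d$ & $a_2,a_3,a_4,a_5$ & See\\
\hline\hline
16 & 12 & $1,2,4,5$ & \ref{lemma:16-79} & 52 & 22 & $2,4,5,11$ & \ref{lemma:quartic-families}\\
18 & 12 & $2,2,3,5$ & \ref{lemma:quartic-families} & 57 & 24 & $3,4,5,12$ & \ref{lemma:quartic-families}\\
21 & 14 & $1,2,4,7$ & \ref{theorem:dense} & 59 & 24 & $3,6,7,8$ & \ref{lemma:cubic-families}\\
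22 & 14 & $2,2,3,7$ & \ref{lemma:quartic-families} & 64 & 26 & $2,5,6,13$ & \ref{lemma:quartic-families}\\
26 & 15 & $1,3,5,6$ & \ref{lemma:26-65} & 65 & 27 & $2,5,9,11$ & \ref{lemma:26-65}\\
28 & 15 & $3,3,4,5$ & \ref{lemma:cubic-families} & 66 & 27 & $5,6,7,9$ & \ref{lemma:cubic-families}\\
32 & 16 & $2,3,4,7$ & \ref{lemma:quartic-families} & 69 & 28 & $4,6,7,11$ & \ref{lemma:quartic-families}\\
37 & 18 & $2,3,4,9$ & \ref{lemma:quartic-families} & 70 & 30 & $1,4,10,15$ & \ref{theorem:dense}\\
39 & 18 & $3,4,5,6$ & \ref{lemma:cubic-families} & 73 & 30 & $2,6,7,15$ & \ref{lemma:quartic-families}\\
43 & 20 & $2,4,5,9$ & \ref{lemma:quartic-families} & 78 & 32 & $4,5,7,16$ & \ref{lemma:quartic-families}\\
45 & 20 & $3,4,5,8$ & \ref{lemma:quartic-families} & 79 & 33 & $3,5,11,14$ & \ref{lemma:16-79}\\
49 & 21 & $3,5,6,7$ & \ref{lemma:cubic-families} & 81 & 34 & $4,6,7,17$ & \ref{lemma:quartic-families}\\
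50 & 22 & $1,3,7,11$ & \ref{theorem:dense} & 86 & 38 & $5,6,8,19$ & \ref{lemma:quartic-families}\\
51 & 22 & $1,4,6,11$ & \ref{lemma:51} & & & & \\
\hline
\end{tabular}
\end{center}

\end{document}
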